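\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Qbar{{\overline{\Q}}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\X{{\mathfrak X}}
\def\ft{{\mathfrak t}}
\def\fz{{\mathfrak z}}
\newcommand\St{\operatorname{St}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Cusp{\operatorname{Cusp}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\tr{\operatorname{Tr}}

\numberwithin{equation}{subsection}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{Regulators and Invariant Forms on Steinberg Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Borel regulator gives rise to invariant bilinear forms on
Steinberg modules. Over an algebraically closed field of characteristic zero,
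the Steinberg module of a simple group has only one invariant form, up to
scalars, precisely when the group is of type $A$. For the symplectic groups over
a totally imaginary number field, we determine all invariant forms in terms of
motivic polylogarithms of even weight. For the remaining groups we obtain only
lower bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a field $F$. The reduced rational
homology of its Tits building lies in a single degree, where it is the
{\it Steinberg module} $\St$. Declaring the chambers to be orthonormal defines a
$G(F)$-invariant bilinear form on $\St$. The space of all invariant forms is the
dual of
$$
\cD(G) = (\St\otimes\St)_{G(F)}.
$$
When $F$ is finite, Schur's lemma gives $\cD(G)=\Q$. When $F$ is infinite, $\St$
is still irreducible \cite{PS}, but it has infinite dimension and that argument
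fails. Galatius, Kupers and Randal-Williams \cite[Theorem~C]{GKRW} proved that
nevertheless
\begin{equation}\label{unique}
\cD(GL_n) = \Q .
\end{equation}
This fact underlies their results on the unstable homology of $GL_n(F)$, and the
work of Kupers, Rudenko and Sierra \cite{KRS1,KRS2} on polylogarithms and
$K$-theory.

Flat bundles supply invariants of an apparently different kind. Borel's
regulator element $b_r$ is a real cohomology class of degree $2r-1$ of the
discrete group $GL(\C)$. Dupont, Hain and Zucker \cite{DHZ} identified it with
twice the universal Cheeger-Simons class taken modulo $\R(r)$. It defines the
regulator $K_{2r-1}(\C)\to\R$. We shall see that these classes make the analogue
of (\ref{unique}) fail for every simple group outside type $A$.

\begin{bigtheorem}\label{thm1}
Let $G$ be a simple algebraic group over an algebraically closed field $k$ of
characteristic zero. Then $\cD(G)$ has dimension one if $G$ is of type $A$, and
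infinite dimension in all other cases.
\end{bigtheorem}

\noindent The first assertion is (\ref{unique}). The second comes from the
following more precise result.

\begin{bigtheorem}\label{thm2}
Suppose in addition that the rank $r$ of $G$ is even, and that $G$ is not of
type $A$ or $F_4$. Then there is an injection
$$
z : K_{2r-1}(\Qbar)\otimes\Q \to \cD(G).
$$
Each embedding $\iota:k\to\C$ gives an invariant form $\rho_\iota:\cD(G)\to\R$
such that $\rho_\iota(z(\xi))$ is the Borel regulator of $\iota_*\xi$.
\end{bigtheorem}

For symplectic groups much more can be said. Orthogonal sum makes
$$
\cD^{Sp}(F) = \bigoplus_{n\ge0}\cD(Sp_{2n})
$$
a commutative graded algebra. We shall see that it receives a homomorphism from
$$
\cM(F) = \Q\oplus\bigoplus_{n\ge1}H_{2n}(Sp_{2n}(F),Sp_{2n-2}(F);\Q),
$$
the algebra of first obstructions to homological stability. Let $\cG_n(F)$ be
the weight $n$ part of the Goncharov Lie coalgebra of \cite{KRS1}. It is spanned
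by multiple polylogarithms of weight $n$, and $\cG_2(F)$ is the rational
pre-Bloch group, defined by the five-term relation of the dilogarithm.

\begin{bigtheorem}\label{thm3}
For every infinite field $F$, the quotient of $\cD^{Sp}(F)$ by the ideal
generated by the positive part of $\cM(F)$ is isomorphic to the polynomial algebra
$$
\Q[s]\otimes\Sym\big(\cG_2(F)\oplus\cG_4(F)\oplus\cG_6(F)\oplus\cdots\big),
$$
where $s$ has weight $1$ and $\cG_n(F)$ has weight $n$. The ideal is zero when
$F$ is a totally imaginary number field or $\Qbar$.
\end{bigtheorem}

For a number field, $\bigoplus\cG_n(F)$ is the Lie coalgebra of the category of
mixed Tate motives \cite{KRS2}. So in the totally imaginary case,
Theorem~\ref{thm3} describes all invariant forms in terms of motives. For
example, $\cD(Sp_4)$ is the sum of $\Q$ and the pre-Bloch group.

To pass from Theorem~\ref{thm2} to Theorem~\ref{thm1} one must carry forms from a
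Levi subgroup $L$ to $G$. In Section~\ref{levi} we define restriction maps to
Levi subgroups, and call a class {\it cuspidal} if all its proper restrictions
vanish. Put $W(L)=N_G(L)/L$.

\begin{bigtheorem}\label{thm4}
For every split reductive group $G$ over an infinite field $F$, and every $j$,
there is a canonical isomorphism
$$
H_j(G(F);\St\otimes\St) \cong
\bigoplus_{L} H_j(L(F);\St_L\otimes\St_L)_{\mathrm{cusp}}^{W(L)}.
$$
The sum is over the conjugacy classes of Levi subgroups, including $G$.
\end{bigtheorem}

The proofs all use one space: the cone of cocharacters of $G$ with complex
coefficients. Its isotropy groups are Levi subgroups, and its equivariant local
homology at the vertex is the homology of $\St\otimes\St$. For $GL_n$ this is a
form of the comparison of split and non-split buildings in \cite{GKRW}, which
rests on an idea of Nesterenko and Suslin \cite{NS}. Each maximal Levi subgroup
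is the isotropy group of a ray in the cone. A linear relation in $H_{2r-1}(G)$
among classes from these subgroups therefore gives a relative cycle supported on
rays, and the regulator shows that it is non-zero. There is such a relation in
$Sp_4$ because it has two root lengths, and in $Spin_8$ because of triality.

Among related work, $\cD(SL_n)$ over general fields is studied in \cite{ACKSS},
and products and coproducts on a single symplectic Steinberg module in
\cite{MPP}. Theorem~\ref{thm4} is modelled on Harish-Chandra's theory of cusp
forms; decompositions of similar shape for the cohomology of algebraic stacks
appear in \cite{He,BDIKP}. We have not found Theorems 1--4 in the literature
outside type $A$.

The cone is introduced in Section~\ref{cone}, and Theorem~\ref{thm4} is proved in
Section~\ref{levi}. Section~\ref{reg} contains the proofs of Theorems \ref{thm1}
and \ref{thm2}, and Section~\ref{symp} that of Theorem~\ref{thm3}. In
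Section~\ref{open} we record what we have not been able to do.

\subsection{Conventions}
Homology has rational coefficients. Reductive groups are connected and split.
We write $G$ also for the discrete group $G(F)$, and $H^G_*$ for the homology of
the Borel construction. We fix a split maximal torus $T$, of dimension $m$, with
Weyl group $W$. A {\it Levi subgroup} is the centralizer of a split torus; we
take it to contain $T$. Its {\it rank} is its semisimple rank, and $L'$ denotes
its derived group. Products of spaces have the compactly generated topology.

\section{The Cone of Complex Cocharacters}\label{cone}

\subsection{Definition}
Let $\mathbb D$ be the diagonalizable group scheme over $F$ whose character group
is the additive group of $\C$. Put
$$
\X(G) = \operatorname{Hom}_F(\mathbb D,G), \qquad \ft = \X(T) = X_*(T)\otimes\C .
$$
Thus a point of $\X(GL(V))$ is a grading $V=\bigoplus_{\lambda\in\C}V_\lambda$.
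The group $G$ acts by conjugation, and the isotropy group $G_x$ of $x\in\ft$ is
the Levi subgroup whose roots vanish at $x$.

Split maximal tori are conjugate, both in $G$ and in each $G_x$. It follows that
each $G$-orbit in $\X(G)$ meets $\ft$ in exactly one $W$-orbit. We give $\X(G)$
the quotient topology from $G\times\ft$. A $W$-invariant Hermitian norm on $\ft$
extends to a $G$-invariant function $|x|$.

The space $\ft$ is partitioned into the relatively open cones $\sigma+i\tau$,
where $\sigma$ and $\tau$ are faces of the Weyl fan in $X_*(T)\otimes\R$. The
group $G_x$ is constant on each of them, say equal to $L_{\sigma,\tau}$. An
element of $W$ that preserves such a cone fixes it pointwise. Hence $\X(G)$ is
the cone on a $G$-CW complex. Set
$$
D_*(G) = H^G_*(\X(G),\X(G)-\{0\}).
$$

\subsection{Relation with the Steinberg module}

\begin{proposition}\label{compare}
There is a natural isomorphism $D_d(G)\cong H_{d-2m}(G;\St\otimes\St)$. In
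particular, $D_d(G)=0$ for $d<2m$, and $D_{2m}(G)=\cD(G)$.
\end{proposition}

\begin{proof}
Let $C$ be the chain complex generated by the open cones of the vectorial Tits
building, that is, by the $G$-translates of the faces of the Weyl fan. The
stabilizer of $\sigma$ is a parabolic subgroup $P_\sigma$. By the Solomon-Tits
theorem, the only homology of $C$ is $\St$, in degree $m$.

Taking real and imaginary parts maps the cellular chains of the pair
$(\X(G),\X(G)-\{0\})$ to $C\otimes C$. By the Bruhat decomposition, this map is
the sum, over the $W$-orbits of pairs $(\sigma,\tau)$, of the projections
$$
\Q[G/L_{\sigma,\tau}] \to \Q[G/(P_\sigma\cap P_\tau)].
$$
By Shapiro's lemma, it suffices to show that $L=L_{\sigma,\tau}$ and
$P_\sigma\cap P_\tau=L\ltimes U$ have the same homology.

In characteristic $p$ the unipotent group $U$ is locally finite, hence
rationally acyclic. Suppose that the characteristic is zero. The roots of $U$ are
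non-negative on $\sigma$ and $\tau$, and do not vanish on both. So the sum
$\lambda$ of an integral point of $\sigma$ and one of $\tau$ is a central
cocharacter of $L$ that is positive on all of them. Using a central series of
root groups, we see that for $q>0$ the group $H_q(U)$ has a finite filtration on
whose quotients $\lambda(2)$ acts by positive powers of $2$. Thus $\lambda(2)-1$
acts invertibly on $H_*(L;H_q(U))$. It also acts as zero, since $\lambda(2)$ is
central. These groups therefore vanish, as required.
\end{proof}

\section{Induction and Restriction}\label{levi}

\subsection{The two operations}
For a Levi subgroup $L$, the inclusion $\X(L)\subseteq\X(G)$ induces a map
$$
I_L^G : D_*(L)\to D_*(G).
$$
To go the other way, put
$$
h^G(K) = H^G_*(\X(G),\X(G)-G\cdot K)
$$
for each compact $K\subset\ft$. If $B$ is a closed ball centered at $0$, then
$h^G(B)\to h^G(0)=D_*(G)$ is an isomorphism, by scaling.

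Let $u\in\ft$ and $M=G_u$. The stabilizer of $u$ in $W$ is the Weyl group $W_M$
of $M$. If $O$ is a small open ball about $u$, then $G_y\subseteq M$ for $y\in O$,
and $wO$ meets $O$ only for $w\in W_M$. Therefore
$G\cdot O=G\times_M(M\cdot O)$, and excision gives
\begin{equation}\label{slice}
h^G(K)=h^M(K) \qquad\text{for } K\subset O .
\end{equation}
Since $u$ is central in $M$, translation by $u$ is an $M$-equivariant
homeomorphism of $\X(M)$. Taking $B$ to contain $u$, we define
$$
R^G_u : D_*(G)\cong h^G(B)\to h^G(u) = h^M(u)\cong D_*(M).
$$

\begin{lemma}\label{res}
The map $R^G_u$ depends only on $M$, and may be written $R^G_M$. Its image is
fixed by $W(M)$. If $N\subseteq M$, then $R^M_NR^G_M=R^G_N$.
\end{lemma}

\begin{proof}
Applying (\ref{slice}) to a small closed ball about $u$, we find that
$R^G_{u+y}=R^M_yR^G_u$ for all small $y\in\ft$. If $y$ is central in $M$, then
$R^M_y$ is the identity, as the translations by $-ty$, $0\le t\le1$, provide a
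homotopy. So $R^G_u$ is locally constant on $\{u: G_u=M\}$. This set is the
complement of finitely many complex hyperplanes in a complex vector space, and so
is connected. The first and last assertions follow. The second holds because
$R^G_{wu}=w\circ R^G_u$.
\end{proof}

Let $\Cusp(G)\subseteq D_*(G)$ be the intersection of the kernels of the $R^G_M$
with $M\ne G$. By \ref{compare}, this defines the cuspidal subspaces in
Theorem~\ref{thm4}.

\begin{lemma}\label{mackey}
Let $c\in\Cusp(L)$, and suppose that the rank of $M$ is at most that of $L$. If
$M$ is not conjugate to $L$, then $R^G_MI^G_Lc=0$. Moreover,
$$
R^G_LI^G_Lc=\sum_{w\in W(L)}wc .
$$
\end{lemma}

\begin{proof}
Write $M=G_u$. The intersection of $G\cdot u$ with $\X(L)$ is the disjoint union
of the $L$-orbits of points $wu$ representing $W_L\backslash Wu$. By excision,
$R^G_uI^G_L$ is the sum over these points of the maps
$$
w^{-1}\circ I^{G_{wu}}_{L_{wu}}\circ R^L_{wu}.
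$$
As $c$ is cuspidal, only the points with $L_{wu}=L$ contribute. For these
$L\subseteq G_{wu}$, and the condition on ranks forces $L=G_{wu}$. When $M=L$,
such points form one free orbit of $W(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}
All Levi subgroups have the same $m$. By \ref{compare}, we must show that
\begin{equation}\label{decomp}
\sum I^G_L : \bigoplus_L\Cusp(L)^{W(L)}\to D_*(G)
\end{equation}
is bijective.

Suppose that $\sum I^G_Lc_L=0$ with some $c_L\neq 0$, and choose such an $L$ of
least rank. Applying $R^G_L$ and \ref{mackey} gives $|W(L)|\,c_L=0$, a
contradiction.

Now let $x\in D_*(G)$, and suppose that $R^G_Nx=0$ for all $N$ of rank less than
$j$. This is vacuous for $j=0$. If $M$ has rank $j$, then $R^G_Mx$ lies in
$\Cusp(M)^{W(M)}$ by \ref{res}. By \ref{mackey}, the class
$$
x-\sum_M |W(M)|^{-1}I^G_MR^G_Mx,
$$
summed over the conjugacy classes of rank $j$, restricts to zero on all Levi
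subgroups of rank at most $j$. Since $R^G_G$ is the identity, repeating this step
expresses $x$ as an element of the image of (\ref{decomp}). \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{reg}

In this section $k$ is algebraically closed of characteristic zero. Isogenies
are then surjective on points and do not change $\cD(G)$. We take $G$ to be simply
connected, so that each $L'$ is also simply connected.

\subsection{Primitive classes}\label{prim}
Let $Q^r(G)$ be the space of real $W$-invariant polynomials of degree $r$, modulo
products of invariants of lower degree. The continuous cohomology of $G(\C)$ is
an exterior algebra, whose space of generators in degree $2r-1$ is $Q^r(G)$,
naturally in $G$ (see \cite[\S5]{DHZ} for $GL_n$). We use two arithmetic theorems.
\begin{enumerate}
\item[(i)] (Borel and Yang \cite{BY}.) If $G$ is simply connected and semisimple
over a number field $F$, then $H^*(G(F);\R)$ is the continuous cohomology of
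$G(F\otimes\R)$.
\item[(ii)] (Borel \cite{Bo}.) For $r\ge2$, the regulators at the complex
embeddings of $F$ are jointly injective on $K_{2r-1}(F)\otimes\Q$. If $F$ is
totally imaginary, this space has dimension $[F:\Q]/2$.
\end{enumerate}

Let $\Prim_r(G)\subseteq H_{2r-1}(G(\Qbar))$ be the direct limit, over totally
imaginary $F$, of the primitive subspaces of $H_{2r-1}(G(F))$. By (i), the real
dual of such a subspace is a sum of copies of $Q^r(G)$, one for each infinite
place. Hence
\begin{equation}\label{K}
\Prim_r(SL_r)=K_{2r-1}(\Qbar)\otimes\Q,
\end{equation}
which has infinite dimension by (ii).

\begin{lemma}\label{table}
Let $G$ be as in Theorem~\ref{thm2}. It has a Levi subgroup $L$ with
$L'\cong SL_r$, and maximal proper Levi subgroups $M_j$, not conjugate to $L$ or
to each other, such that $\bigoplus_j\Prim_r(M_j')\to\Prim_r(G)$ is surjective.
\end{lemma}

\begin{proof}
By (i), it is enough that $Q^r(G)\to\bigoplus Q^r(M_j')$ be injective. We choose
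the types as follows:
$$
\begin{array}{c|cccccc}
G & B_r & C_r & D_r & G_2 & E_6 & E_8\\ \hline
L & A_{r-1} & A_{r-1} & A_{r-1} & A_1 & A_5 & A_7\\
M_j & B_{r-1} & C_{r-1} & A_{r-1},\ D_{r-1} & A_1 & D_5 & D_7
\end{array}
$$
In rank two, $L$ and $M_1$ belong to roots of different lengths, and $Q^2$ is
spanned by the Killing form. In type $D_r$ with $r$ even, the three subgroups are
obtained by deleting the three end nodes of the diagram, and no two are conjugate.

Put $p_r=\sum x_i^r$ in the usual coordinates. In types $B_r$ and $C_r$, it spans
$Q^r$ and remains indecomposable in rank $r-1$. In type $D_r$, a basis is $p_r$
and $x_1\cdots x_r$. On $D_{r-1}$ the first is indecomposable and the second is
zero, while the second is indecomposable on $A_{r-1}$.

In types $E_6$ and $E_8$ the space $Q^r$ is a line. We use the branching rules
$$
27=16+10+1, \qquad 248=91+1+14+14+64+64'.
$$
In even degrees the character of a half-spin representation of $D_n$, $n$ odd, is
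$2^{n-1}\prod\cosh(x_i/2)$. Modulo products, the trace of $x^6$ on $27$ thus
restricts to $(4+2)p_6$, and the trace of $x^8$ on $248$ restricts to
$(-228+4-136)p_8$. Neither is zero.
\end{proof}

\subsection{The cycles}\label{cycles}
Work first over $\Qbar$. Choose $u$ and $u_j$ in $\ft$ with isotropy groups $L$
and $M_j$. Let $Y\subset\X(G)$ be the union of the $G$-translates of the closed
real rays through these points. Then
$$
H^G_*(Y)=H_*(G), \qquad H^G_*(Y-\{0\})=H_*(L)\oplus\bigoplus_jH_*(M_j).
$$
Let $\xi\in\Prim_r(L')$. By \ref{table}, there are $\eta_j\in\Prim_r(M_j')$ such
that $\xi+\sum\eta_j$ maps to zero in $H_{2r-1}(G)$. So $(\xi,\eta_j)$ is the
boundary of a class in $H^G_{2r}(Y,Y-\{0\})$. Make these choices linear in $\xi$,
and extend scalars to $k$. In view of (\ref{K}) and \ref{compare}, we obtain
$$
z:K_{2r-1}(\Qbar)\otimes\Q\to D_{2r}(G)=\cD(G).
$$

Each $z(\xi)$ is cuspidal. Indeed, as an element of $h^G(B)$ it is carried by
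$Y$. For $M\ne G$, the set $\{v\in\ft:G_v=M\}$ has real dimension at least two,
whereas $Y\cap\ft$ is a finite union of rays. So $R^G_M$ can be computed at a point
outside $Y$.

\subsection{A relative regulator element}
Fix an embedding $\iota:k\to\C$, and put $\X_r=\X(SL_r)$. The group
$\Aut(SL_r)$ of algebraic automorphisms acts on $\X_r$. It contains
$\Gamma=PGL_r(k)$ with index at most two.

\begin{lemma}\label{relative}
For even $r$, there is a linear form $\beta$ on
$H^{\Aut(SL_r)}_{2r-1}(\X_r,\X_r-\{0\})$ whose value on a class in
$H_{2r-1}(SL_r(k))$, placed at the point $0$, is that of $\iota^*b_r$.
\end{lemma}

\begin{proof}
Let $X$ be the symmetric space of positive Hermitian forms $h$ on $\C^r$, up to
scalars. Then $b_r$ is represented by a non-zero multiple of the invariant form
$$
\omega=\tr\big((h^{-1}dh)^{2r-1}\big).
$$
It is thus a class on $\Gamma$. The automorphism $g\mapsto{}^tg^{-1}$ multiplies
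it by $(-1)^r=1$. It suffices to show that it pulls back to zero in
$H^*_\Gamma(\X_r-\{0\};\R)$. For then it has a relative lift, which we average
over $\Aut(SL_r)/\Gamma$.

Let $\Lambda$ be the unit sphere of $\X_r$. The points of an open cell $c$ of
$\Lambda$ all define the same decomposition of $\C^r$, into at least two non-zero
summands. Let $X_c\subset X$ consist of the forms that make it orthogonal. This is
a contractible submanifold, and $X_{c'}\subseteq X_c$ when $c$ is a face of $c'$.
By the Amitsur-Levitzki theorem, an $a\times a$ matrix $\theta$ of $1$-forms
satisfies $\theta^{2a}=0$. All the summands have dimension $a<r$, so $\omega$
vanishes on $X_c$.

Let $P$ be the tensor product of the bar resolution of $\Gamma$ with the chains of
the barycentric subdivision of $\Lambda$. It is a complex of free
$\Q[\Gamma]$-modules. To a basis element lying over the simplex $c_0<\dots<c_j$
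assign the smooth singular chains of $X_{c_0}$. This is an equivariant acyclic
carrier, so it carries an equivariant, augmentation-preserving chain map $f$ from
$P$ to the smooth chains of $X$. As $X$ is contractible, any two equivariant
augmentation-preserving maps are equivariantly homotopic. Hence integration of
$\omega$ along $f$ represents the pullback of the class of $\omega$. This cocycle
is identically zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{proof2}
Put $E=\X(G)-\{0\}$, $Z=\C^\times u$ and $N=N_G(L)$. We have
$\X(L)=\C u\times\X_r$, and $G\cdot Z$ is closed in $E$. For small $\epsilon$,
consider
$$
O=\{(v,y)\in Z\times\X_r : |y|<\epsilon|v|\}.
$$
Distinct $W$-translates of $\C u$ meet only at $0$, and the stabilizer of $\C u$
in $G$ is $N$. So, as in (\ref{slice}), $G\cdot O=G\times_NO$ is an open
neighborhood of $G\cdot Z$. Excision and projection give maps
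\begin{multline*}
D_{2r}(G)\xrightarrow{\ \partial\ }H^G_{2r-1}(E)\to H^G_{2r-1}(E,E-G\cdot Z)\\
\cong H^N_{2r-1}\big(Z\times(\X_r,\X_r-\{0\})\big)
\to H^{\Aut(SL_r)}_{2r-1}(\X_r,\X_r-\{0\}).
\end{multline*}
Define $\rho_\iota$ to be their composite with $\beta$.

The class $\partial z(\xi)$ is the sum of $\xi$, placed at $u$, and the $\eta_j$,
placed at the $u_j$. As $M_j$ is not conjugate to $L$, the point $u_j$ is not in
$G\cdot Z$, and $\eta_j$ contributes nothing. By \ref{relative},
$$
\rho_\iota(z(\xi))=\langle b_r,\iota_*\xi\rangle .
$$

Finally, suppose that $\partial z(\xi)=0$. Homology commutes with directed unions,
so this holds over a countable algebraically closed subfield of $k$. Every
embedding of $\Qbar$ in $\C$ extends to that subfield. All regulators of $\xi$
therefore vanish, and $\xi=0$ by \ref{prim}(ii). Thus $\partial z$, and with it
$z$, is injective. \qed

\subsection{Proof of Theorem~\ref{thm1}}

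\begin{lemma}\label{triality}
If $G$ is of type $B_2$ or $D_4$, then $z$ can be chosen so that its average over
the outer automorphism group of $G$ is injective.
\end{lemma}

\begin{proof}
In type $B_2$ there are no outer automorphisms. In type $D_4$, the group $S_3$
permutes the conjugacy classes of $L$, $M_1$ and $M_2$. Their derived groups are
isomorphic to $SL_4$, and $\Aut(SL_4)$ acts trivially on $\Prim_4(SL_4)$. So $\xi$
has well-defined copies $\eta_j\in\Prim_4(M'_j)$. Since the punctured lines
$\C^\times u$ and $\C^\times u_j$ are connected, the class $\xi+\eta_1+\eta_2$ in
$H^G_7(E)$ is $S_3$-invariant.

Its image in $\Prim_4(G)$ is then invariant too. But $W\rtimes S_3$ is the Weyl
group of $F_4$, whose only quartic invariants are multiples of the square of the
quadratic one. So $Q^4(G)$, and hence $\Prim_4(G)$, has no non-zero invariants.
We may therefore use these $\eta_j$ in \ref{cycles}. The average of $z$ then has
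the same boundary as $z$, and $\partial z$ is injective by \ref{proof2}.
\end{proof}

Now let $G$ be simple, of rank $m$ and not of type $A$. Type $G_2$ is covered by
Theorem~\ref{thm2}. In all other types, $G$ has a Levi subgroup $H$, possibly $G$
itself, with $H'$ of type $B_2$ or $D_4$. Let $r$ be the rank of $H$, and write
$\X(H)=\fz\times\X(H')$, where $\fz$ is the central part of $\ft$. Product with the
orientation class of $\fz$ gives a map
$$
D_{2r}(H')\to D_{2m}(H).
$$
Under \ref{compare} it is the natural map $\cD(H')\to\cD(H)$. This is an
isomorphism, because $H(k)$ is generated by $H'(k)$ and the center. It is
equivariant for $W(H)$, which acts complex-linearly on $\fz$ and through outer
automorphisms on $\cD(H')$.

The image of $z(\xi)$ is carried by $\fz\times Y$, so it is cuspidal by the
argument of \ref{cycles}. Its average over $W(H)$ is still cuspidal, and by
\ref{triality} it is non-zero for $\xi\ne0$. Thus $\Cusp(H)^{W(H)}$ has infinite
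dimension in degree $2m$. By Theorem~\ref{thm4}, so has $\cD(G)$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{symp}

\subsection{Three algebras}\label{algebras}
In this section an {\it algebra} is a rational $E_\infty$-algebra, or equivalently
a commutative d.g.a., with an additional grading by weight $n\ge0$ whose weight
zero part is $\Q$. Tensor products and colimits are derived. We write
$\mathbb L(-)$ for the derived indecomposables, a functor that preserves colimits,
and $H_{n,d}$ for homology in weight $n$ and degree $d$.

Direct sum of vector spaces, and orthogonal sum of symplectic spaces, define
algebras
$$
R=\bigoplus_nC_*(BGL_n(F)),\qquad S=\bigoplus_nC_*(BSp_{2n}(F)).
$$
Passage to the dual space gives an automorphism $\tau$ of $R$. We need the
following results.
\begin{enumerate}
\item[(i)] $H_{n,d}(\mathbb LR)=0$ for $n\ge2$ and $d\le2n-2$
\cite[Theorems A and B]{GKRW}.
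\item[(ii)] By definition $\cG_n(F)=H_{n,2n-1}(\mathbb LR)$, and $\tau$ acts on it
by $(-1)^n$ \cite{KRS1}.
\item[(iii)] $H_d(Sp_{2n}(F),Sp_{2n-2}(F))=0$ for $d<2n$ \cite[Theorem~1.1]{Sch}.
\end{enumerate}

For a symplectic space $V$, a point of $\X(Sp(V))$ is a grading
$V=\bigoplus V_\lambda$ such that $V_\lambda\perp V_\mu$ unless $\lambda+\mu=0$.
Let $\X^\circ(V)$ be the subspace of gradings supported on the unit circle.
Orthogonal sum defines a third algebra
$$
A=\bigoplus_nC_*\big(ESp_{2n}\times_{Sp_{2n}}\X^\circ(F^{2n})\big),
$$
and forgetting the grading defines a homomorphism $A\to S$.

\subsection{Polar coordinates}

\begin{proposition}\label{bar}
\textup{(a)} $D_d(Sp_{2n})=H_{n,d}(S\otimes_A\Q)$, compatibly with orthogonal sum.

\textup{(b)} $\mathbb LA$ is the mapping cone of $1-\tau:\mathbb LR\to\mathbb LR$.
\end{proposition}

\begin{proof}
(a) We sort the $\lambda$ by absolute value. Consider the simplicial space whose
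$j$-simplices are the orthogonal decompositions
$$
V=V^0\perp V^1\perp\dots\perp V^{j+1},
$$
with zero summands allowed, together with a point of $\X^\circ(V^i)$ for each
$i\ge1$. The face $d_0$ forgets the grading of $V^1$ and adds it to $V^0$. The
other faces add adjacent graded summands, and the degeneracies insert zeros.

Given $0\le t_1\le\dots\le t_j\le t_{j+1}=1$, multiply the grading of $V^i$ by $t_i$,
and put $V^0$ in degree $0$. This identifies the geometric realization with the
ball in $\X(Sp(V))$ on which all $|\lambda|\le1$. The boundary of the ball
corresponds to $V^{j+1}\ne0$.

The groupoid of symplectic spaces with an orthogonal decomposition is equivalent
to the product of the groupoids of the summands. So, on taking Borel constructions
and chains, the simplicial object becomes the bar construction $B_\bullet(S,A,A)$.
Factoring out the boundary leaves $B_\bullet(S,A,\Q)$. Everything here respects
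orthogonal sum.

(b) We sort the $\lambda$ by argument. A grading supported on the circle is
determined by angles $0\le\theta_1\le\dots\le\theta_j\le\pi$ and vector spaces
$U_0,\dots,U_j$. Here $U_i$ has degree $e^{\sqrt{-1}\theta_i}$, with $\theta_0=0$,
and its dual has the opposite degree. When $\theta_1$ reaches $0$, the space $U_1$
is added to $U_0$. When $\theta_j$ reaches $\pi$, the {\it dual} of $U_j$ is added
to $U_0$. As in (a), this identifies $A$ with the cyclic bar construction of $R$
twisted by $\tau$. That is the homotopy coequalizer, in algebras, of $1$ and
$\tau$. Now apply $\mathbb L$.
\end{proof}

\subsection{The line $d=2n$}
A graded hyperbolic plane defines $\sigma\in H_{1,0}(A)$, and so homomorphisms
$\Q[\sigma]\to A\to S$. Put
$$
\overline A=A\otimes_{\Q[\sigma]}\Q,\qquad
\overline S=S\otimes_{\Q[\sigma]}\Q,\qquad
\mathbf D=S\otimes_A\Q=\overline S\otimes_{\overline A}\Q .
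$$
Multiplication by $\sigma$ on $S$ is stabilization. Hence
$H_{n,d}(\overline S)=H_d(Sp_{2n},Sp_{2n-2})$ for $n\ge1$.

Both $\overline S$ and $\mathbf D$ have homology only where $d\ge2n$, the first by
\ref{algebras}(iii), and the second by \ref{bar} and \ref{compare}. On the line
$d=2n$ their homology algebras are $\cM(F)$ and $\cD^{Sp}(F)$. It follows that
$$
\mathbf B=\Q\otimes_{\overline S}\mathbf D=\Q\otimes_{\overline A}\Q
$$
also has homology only where $d\ge2n$, and that on the line its homology is the
ordinary tensor product $\Q\otimes_{\cM(F)}\cD^{Sp}(F)$. This is the quotient in
Theorem~\ref{thm3}.

On the other hand, $\mathbf B$ is the bar construction of a commutative d.g.a.\ in
characteristic zero. Its homology is therefore the free graded-commutative algebra
on the homology of $\mathbb L\overline A$, shifted up by one degree. No generator
lies below the line $d=2n$. So the part on that line is
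$$
\Sym\Big(\bigoplus_{n\ge1}H_{n,2n-1}(\mathbb L\overline A)\Big).
$$
Passing from $\mathbb LA$ to $\mathbb L\overline A$ only removes the class
$\sigma$. Thus \ref{bar}(b) gives an exact sequence
$$
0\to\cG_n(F)/(1-\tau)\to H_{n,2n-1}(\mathbb L\overline A)\to
H_{n,2n-2}(\mathbb LR)^{\tau}\to0 .
$$
By \ref{algebras}(ii), the left term is $\cG_n(F)$ for even $n$ and zero for odd
$n$. The right term is zero for $n\ge2$ by \ref{algebras}(i). For $n=1$ it is
$H_0(GL_1)=\Q$, which gives the generator $s$.

Finally, let $F$ be a totally imaginary number field. By \ref{prim}(i), the real
cohomology of $Sp_{2n}(F)$ is obtained from that of $Sp_{2n-2}(F)$ by adjoining
exterior generators of degree $4n-1$. Since $4n-1>2n$, we have $\cM(F)=\Q$. The
same follows for $\Qbar$ by passing to the limit. This proves
Theorem~\ref{thm3}. \qed

\section{Towards a Complete Description}\label{open}

Theorem~\ref{thm4} reduces the determination of all invariant forms to that of the
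cuspidal ones. For the orthogonal and exceptional groups we have not determined
these: Theorem~\ref{thm2} gives only a lower bound, and only in even rank. Nor do we
know whether the ideal in Theorem~\ref{thm3} vanishes for $F=\C$. Our treatment of
types $D$, $E$ and $G$ uses the regulator, and so says nothing in positive
characteristic. Finally, all our arguments are rational. They do not settle the
central open problems on the homology of $G(\C)$ made discrete, namely the
Friedlander-Milnor conjecture and the rigidity of indecomposable $K_3$.

\end{document}
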